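# A short proof of the FPTAS for quota watchman routes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh, Mitchell, Nguyen and Polishchuk gave a fully polynomial-time approximation scheme (FPTAS) for the shortest tour from a given depot that sees a prescribed area of a simple polygon. We give a simpler proof, with better running times. We cut the unseen area into disjoint pieces and collect them in a fixed order, so that no area can be counted twice. A single crossing lemma shows that this order loses nothing and that the resulting dynamic program is small.

## 1. Introduction

Let $P$ be a closed simple polygon with $n$ vertices, and let $s\in P$. A *tour* is a closed curve $\gamma$ in $P$ through $s$, and $|\gamma|$ is its length. It *sees* $x$ if a segment in $P$ joins $x$ to a point of $\gamma$. Given a quota $A\le\operatorname{area}(P)$, let $\mathrm{OPT}$ be the infimum of the lengths of tours that see area at least $A$. We use the real RAM with arithmetic, comparisons and square roots. No general position is assumed.

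**Theorem.** Let $0<\varepsilon\le1$. Put $t=n^5/\varepsilon^5$ if $s\in\partial P$, and $t=n^8/\varepsilon^7$ otherwise.

1. *(Quota.)* In $O(t\log n)$ time one can compute a tour of length at most $(1+\varepsilon)\mathrm{OPT}$ that sees area at least $A$.
2. *(Budget.)* Given $L>0$, in $O(t)$ time one can compute a tour of length at most $(1+\varepsilon)L$ that sees at least as much area as every tour of length at most $L$.

**Previous results.** Huynh, Mitchell, Nguyen and Polishchuk [1] introduced both problems and showed that they are weakly NP-hard. They proved the theorem with the following larger time bounds.

| | $s\in\partial P$ | $s\notin\partial P$ |
|---|---|---|
| Quota | $O(n^5\varepsilon^{-6}\log n\log\frac1\varepsilon)$ | $O(n^9\varepsilon^{-10}\log n\log\frac1\varepsilon)$ |
| Budget | $O(n^5\varepsilon^{-6})$ | $O(n^9\varepsilon^{-10})$ |

Part 1 also subsumes their dual approximation, which relaxes the quota to save time. Mitchell and Nguyen reuse the algorithm of [1] for several watchmen [2], and study related problems in [3]. I know of no proof of the FPTAS other than that of [1].

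**What is new.** The proof in [1] follows the tour and adds up the new area seen by each edge. To do this without double counting, it uses:

- the structure theory of shortest watchman routes, and relative convex hulls;
- a geodesic angular order with duplicated reflex vertices;
- two lemmas on the visibility regions of paths, and the computation of differences of such regions;
- a dynamic program that must keep its chains relatively convex;
- a separate structural claim for an interior depot.

We need none of these. We order the pieces to be seen, and a walk of any shape is credited correctly. The structural argument reduces to Lemma 3. An interior depot requires only trying every starting point of the cyclic order.

**Borrowed ideas.** The grid, the rounding of lengths and the doubling search come from [1]. Visiting pockets in boundary order is the classical method for seeing all of $P$ [4, 5]. The idea that seeing a point means reaching a window appears in work on quickest visibility [6]. The uncrossing step is classical for the travelling salesman problem [7]. Corollary 4 is an ABAB-freeness property (compare [8]), and the list in Section 4 resembles an allowable sequence [9].

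**Standard facts.** We use the following three facts.

- **(F1)** Any $p,q\in P$ are joined by a unique shortest path, the *geodesic* $\pi(p,q)$, of length $d(p,q)$. It is polygonal and bends only at reflex vertices. Once $P$ is triangulated, it can be computed in $O(n)$ time [10].
- **(F2)** The *shortest path map* divides $P$ into $m=O(n)$ triangles with disjoint interiors. Each has a corner $r$, its *apex*, which is $s$ or a reflex vertex. For $x$ in the triangle, $\pi(s,x)$ is $\pi(s,r)$ followed by the segment $rx$. The map can be computed in $O(n\log n)$ time [11].
- **(F3)** If $f_1,f_2,f_3,f_4$ lie on $\partial P$ in this cyclic order, then every path in $P$ from $f_1$ to $f_3$ meets every path in $P$ from $f_2$ to $f_4$.

From now on, "triangle" means a triangle of (F2).

## 2. Pockets

A *chord* is a segment in $P$ that meets $\partial P$ exactly in its two ends. It splits $P$ into two closed polygons $H$ and $K$, its *sides*. We call $H$ a *pocket* if $s\notin H$ and the angles of $K$ at both ends of the chord are less than $\pi$. The *foot* of $H$ is the first point of the arc $H\cap\partial P$, in counterclockwise order. A set is *geodesically convex* if it contains the geodesic between any two of its points.

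**Lemma 1.**

(a) For a pocket $H$, both $H$ and $P\setminus H$ are geodesically convex. In particular, a convex polygon in $P$ that meets $H$ has a corner in $H$.

(b) If each of two pockets contains the foot of the other, then they are nested.

*Proof.* (a) A path that leaves a side and returns does so through the chord, and can be shortened along it. So $H$ and $K$ are geodesically convex. A geodesic between points of $P\setminus H$ is therefore a geodesic of $K$. At a first contact with the chord it would have to bend to stay in $K$. But the chord contains no reflex vertex of $K$.

(b) Call the pockets $H$ and $H'$. If a pocket contains the arc of a side of some chord, then by (a) it contains that chord, and hence the whole side. If the two feet coincide, the arcs are nested, and so are the pockets. If they differ, the two arcs cover $\partial P$. Then $H'$ contains the arc of $K$, so $s\in K\subseteq H'$, a contradiction. ∎

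Let $A_0$ be the total area of the triangles with apex $s$. Every tour sees them. Let $U$ be the set of points $x$ interior to a triangle with apex $r\ne s$, such that the line $xr$ contains neither $s$ nor a vertex of $P$ other than $r$. The set $U$ covers the remaining triangles up to area zero.

**Lemma 2.** For $x\in U$, the extension of $xr$ beyond $r$ is a chord $rr'$, whose side $H(x)$ containing $x$ is a pocket. A tour sees $x$ if and only if it meets $H(x)$. The pockets arising from one triangle are nested, monotonically in the direction of $rx$.

*Proof.* Let $ur$ be the last edge of $\pi(s,r)$. Measure directions into $P$ at $r$ by their angle from an edge of $P$ at $r$. Choose this edge so that the angle $\theta_u$ of $ru$ is less than $\pi$. The path $urx$ bends and cannot be shortened, so $\theta_u+\pi<\theta_x<2\pi$.

Thus the direction $\theta_x-\pi$ lies strictly between $\theta_u$ and $\theta_x$, and defines a chord $rr'$. By the definition of $U$, its line crosses an edge of $P$ transversally at $r'$, which is not a vertex. So the side not containing $x$ has angle less than $\pi$ at $r'$, and its angle at $r$ is $\theta_x-\pi<\pi$.

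The geodesic $\pi(s,r)$ meets the chord only at $r$, since otherwise its last edge would lie on the line $xr$. Hence $s\notin H(x)$, and $H(x)$ is a pocket. Distinct chords from $r$ meet only at $r$, so $H(x)$ shrinks as $\theta_x$ grows.

A tour that meets $H(x)$ meets the chord, and every point of the chord sees $x$. Conversely, a segment in $P$ from $x$ to a point outside $H(x)$ would meet the chord. It would therefore follow the line $xr$ beyond $r'$, where that line leaves $P$. ∎

For any set $X\subseteq P$, define
$$v(X)=A_0+\operatorname{area}\{x\in U: H(x)\cap X\ne\emptyset\}.$$
The function $v$ is monotone under inclusion. By Lemma 2, **a tour $\gamma$ sees area exactly $v(\gamma)$.**

If $s\in\partial P$, we also use the set $\{s\}$, with foot $s$, as a *marker*. It is not a pocket.

**Lemma 3 (crossing).** Let $H_1,H_2,H_3,H_4$ be pockets whose feet occur in this cyclic order, with ties allowed. One of them may instead be the marker. Suppose that
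$$p_1\in H_1,\quad p_2\in H_2,\quad p_3\in H_3,\quad p_4\in H_4,$$
$$p_1,p_3\notin H_2\cup H_4,\qquad p_2,z,p_4\notin H_1\cup H_3.$$
Then $\alpha=\pi(p_1,p_3)$ meets $\beta=\pi(p_2,z)\cup\pi(z,p_4)$. In particular, taking $z=p_2$, it meets $\pi(p_2,p_4)$.

*Proof.* Join $p_i$ to the foot of $H_i$ by a geodesic, its *leg*, which lies in $H_i$. The marker needs no leg. By (F3), $\alpha$ with legs 1 and 3 meets $\beta$ with legs 2 and 4.

By Lemma 1(a), $\alpha$ misses legs 2 and 4, and $\beta$ misses legs 1 and 3. It remains to show that an odd leg misses an even leg. Their pockets are not nested, as their points $p_i$ show. By Lemma 1(b), the foot of one of them, say $H_i$, lies outside the other, $H_j$. Then both ends of leg $i$ lie outside $H_j$. So leg $i$ misses $H_j$, which contains leg $j$. ∎

Taking $p_1=p_3=p$ and $p_2=p_4=q$ gives the following.

**Corollary 4 (no alternation).** For $p\ne q$, four such sets in cyclic order cannot intersect $\{p,q\}$ in $\{p\},\{q\},\{p\},\{q\}$, respectively.

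## 3. A finite problem

Fix $L>0$, and put $\delta=\varepsilon L/(4m)$ and $M=n^2/\varepsilon^2$. Let $D_\rho$ be the axis-parallel square with centre $s$ and side $2\rho$. Cover $D_L$ by a grid of closed squares of side $\delta$. A *cell* is the intersection of a grid square with a triangle.

Let $S$ consist of $s$, the vertices of $P$, and the corners of all cells. There are $O(n/\varepsilon)$ grid lines and $O(n)$ triangles, so $|S|=O(M)$.

**Lemma 5 (rounding).** For every tour $\gamma$ with $|\gamma|\le L$ there is a set $Y\subseteq S$ with $s\in Y$, $|Y|\le m$ and $v(Y)\ge v(\gamma)$, which lies on a tour of length at most $|\gamma|+3m\delta$.

*Proof.* Let $C$ be the set of corners of the cells that meet $\gamma$. By Lemma 1(a), every pocket that meets $\gamma$ meets $C$.

Fix a triangle with apex other than $s$. Its pockets are nested and $C$ is finite, so one point of $C$ lies in all of its pockets that meet $\gamma$. Let $Y$ consist of $s$ and one such point for each of these at most $m-1$ triangles. Each point can be visited from $\gamma$ by a detour of length at most $2\sqrt2\,\delta$ inside its cell. ∎

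Next, cut each triangle with apex $r\ne s$ into open *slivers*, along the lines joining $r$ to the other points of $S$. As $x$ moves within a sliver, the end $r'$ of its chord slides along one edge of $P$, and the chord contains no point of $S$ except $r$. So $H(x)\cap S$ is constant on the sliver.

For each sliver take one such pocket $H$, with *weight* $w(H)$ equal to the area of the sliver. If $s\in\partial P$, add the marker with weight $0$. Sort these $N=O(nM)$ sets by their feet, breaking ties arbitrarily, into a cyclic sequence $\mathcal H$. For every $X\subseteq S$,
$$v(X)=A_0+\sum_{H\in\mathcal H:\ H\cap X\ne\emptyset}w(H).\tag{1}$$

Finally, give a *hop* along $\pi(p,q)$ the integer *cost* $c(p,q)=\lceil d(p,q)/\delta\rceil$. We need only total costs up to
$$T=\lceil L/\delta\rceil+4m=O(n/\varepsilon).$$

## 4. The sweep

A *sweep* goes once around $\mathcal H$, with one *round* for each member. If $s\in\partial P$, we run one sweep, starting at the marker. Otherwise we run $N$ sweeps, one from each member.

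A sweep keeps the points of $S$ in a list, initially in any order. In round $H$, the points of $S\cap H$ move to the front. The order within $S\cap H$ and within $S\setminus H$ is preserved. If this moves $q$ from behind $p$ to ahead of $p$, we say that $q$ *overtakes* $p$.

A *legal tour* of the sweep is formed as follows.

1. Hop from $s$ to any point of $S$, with score $A_0$.
2. In each round $H$, either stay at the current point $p$, or hop to a point that overtakes $p$ in this round. Then add $w(H)$ to the score if the current point lies in $H$.
3. After the last round, hop back to $s$.

Each weight is added at most once. So by (1), **a legal tour sees area at least its score**. Its length is at most $\delta$ times its cost.

**Lemma 6.** In $O(t)$ time one can find, for every cost up to $T$, a legal tour of that cost with maximum score over all sweeps, if one exists.

*Proof.* Fix a sweep. Let $F[p,\ell]$ be the best score so far of a partial legal tour that is at $p$ and has cost $\ell\le T$. Initially $F[p,c(s,p)]=A_0$, and all other entries are $-\infty$. In round $H$, whenever $q$ overtakes $p$, set
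$$F[q,\ell+c(p,q)]\leftarrow\max\{F[q,\ell+c(p,q)],\ F[p,\ell]\}\qquad\text{for all }\ell.$$
Row $p$ does not change in this round, since $p\notin H$. Then add $w(H)$ to the rows of all points in $H$. At the end, add the cost of the hop back to $s$. Back pointers recover the tours.

By Corollary 4, each pair of points changes order at most three times in a sweep. So there are $O(M^2)$ overtakings, each taking $O(T)$ time. Updating the list by adjacent swaps enumerates them. If each row is stored with an additive offset, the rest of a round takes $O(M)$ time. A sweep therefore takes $O(M^2T+NM)=O(n^5/\varepsilon^5)$ time, and $N$ sweeps take $O(n^8/\varepsilon^7)$.

The preparation also fits in $O(M^2T)$ time. Each chord is found in $O(n)$ time. Each cost is found, or seen to exceed $T$, in $O(n+T)$ time. For each point of $S$ and each triangle, a binary search through the nested pockets determines those containing the point, in $O(n\log M)$ time. ∎

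**Lemma 7.** For every tour $\gamma$ with $|\gamma|\le L$, some legal tour has score at least $v(\gamma)$ and cost at most $(|\gamma|+\varepsilon L)/\delta\le T$.

*Proof.* Take $Y$ from Lemma 5. Let $X$ be a minimal subset of $Y$ that meets the same members of $\mathcal H$. Then $v(X)=v(Y)\ge v(\gamma)$. A shortest tour through $X\cup\{s\}$ has at most $m$ hops, so its cost is at most
$$(|\gamma|+3m\delta)/\delta+m=(|\gamma|+\varepsilon L)/\delta.$$
We show that some such shortest tour is legal, with score $v(X)$. If $|X|\le1$, it suffices to stay at one point throughout the sweep. So let $k=|X|\ge2$.

By minimality, each $p\in X$ has a *private* member of $\mathcal H$, which meets $X$ only in $p$. Fix one for each point. This puts a cyclic order on $X$. Note that $s\in X$ exactly when $s\in\partial P$, and then the marker is its private member.

*Step 1: some shortest tour visits $X$ in cyclic order.* Represent $X$ by the vertices of a regular $k$-gon, in cyclic order. Each tour, viewed as a cyclic sequence of the points of $X\cup\{s\}$, draws a closed polygon on these vertices (skip $s$ if $s\notin X$). Among the shortest tours, choose one with the shortest drawing.

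Suppose two edges of the drawing cross. Apply Lemma 3 to the private members of their four ends, with $z=s$ if one of the edges skips $s$. It shows that a hop $a\to b$ belonging to one edge meets a hop $a'\to b'$ belonging to the other. Hence
$$d(a,a')+d(b,b')\le d(a,b)+d(a',b').$$
So reversing the part of the tour from $b$ to $a'$ does not lengthen it. But this uncrosses the two edges and strictly shortens the drawing, a contradiction.

The drawing thus has no crossing, so it is the boundary of the $k$-gon. After reversing the tour if necessary, we can write it as $s,p_1,\dots,p_k,s$, where the private members $G_1,\dots,G_k$ are in cyclic order, and $p_1=s$ if $s\in\partial P$. Indices are taken modulo $k$.

*Step 2: when to hop.* Let $E_i$ be the first member after $G_i$ that contains $p_{i+1}$ but not $p_i$. It comes no later than $G_{i+1}$. Let $H$ be a member strictly between $G_i$ and $G_{i+1}$ that meets $X$. We claim that
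$$p_i\in H\ \text{ if $H$ comes before $E_i$},\qquad p_{i+1}\in H\ \text{ otherwise}.\tag{2}$$

Suppose first that the pocket $H$ contains neither point. Then it contains some other $p_h$. Apply Lemma 3 to $G_i,H,G_{i+1},G_h$ with the points $p_i,p_h,p_{i+1},p_h$. It gives $p_h\in\pi(p_i,p_{i+1})$, contradicting the geodesic convexity of $P\setminus H$.

So $H$ contains $p_i$ or $p_{i+1}$. The first half of (2) now follows from the definition of $E_i$. If the second half failed, then $G_i,E_i,H,G_{i+1}$ would violate Corollary 4.

*Step 3: these hops are legal.* Consider the sweep that starts at $E_k$. If $s\in\partial P$, this is the sweep we run, since only the marker contains $p_1=s$. It processes
$$E_k,\ G_1,\ E_1,\ G_2,\ \dots,\ E_{k-1},\ G_k$$
in this order, where $E_i$ may equal $G_{i+1}$.

Let $i<k$. After round $G_i$, the point $p_i$ is ahead of $p_{i+1}$. It stays ahead until round $E_i$, when $p_{i+1}$ overtakes it. So it is legal to start at $p_1$ and to hop from $p_i$ to $p_{i+1}$ in round $E_i$. By (2), this tour collects every member that meets $X$. Its score is $v(X)$. ∎

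**Proof of part 2 of the theorem.** Use Lemma 6 to return a legal tour of maximum score among those of cost at most $(1+\varepsilon)L/\delta$. By Lemma 7, it has the required properties. ∎

## 5. Finding the scale

For part 1, it remains only to find a value of $L$ close to $\mathrm{OPT}$, in time independent of the coordinates. In [1] this is done by growing a geodesic disk, whose critical radius is computed by an appeal to [6]. We grow a square, for which the computation can be given in full.

If $A\le A_0$, the tour that stays at $s$ is optimal. So assume $A>A_0$. Let $Q_\rho$ be the union of the convex polygons $\Delta\cap D_\rho$, over the triangles $\Delta$ whose apex $r$ has $d(s,r)\le\rho$. Put
$$\varphi(\rho)=v(Q_\rho),\qquad \rho^*=\inf\{\rho:\varphi(\rho)\ge A\}.$$
The function $\varphi$ is nondecreasing. If $R$ is the largest geodesic distance from $s$ to a triangle corner, then $Q_R=P$, so $\rho^*\le R$. Each pocket is closed and misses $s$, so $\varphi(\rho)\to A_0$ as $\rho\to0$. Hence $\rho^*>0$.

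A tour of length $\rho$ lies in $Q_\rho$. Conversely, the polygons forming $Q_\rho$ have at most $7m$ corners, each within geodesic distance $\rho+2\sqrt2\rho<4\rho$ of $s$. By Lemma 1(a), the set of these corners has $v$-value $\varphi(\rho)$. Visiting each by a round trip from $s$ gives
$$\rho^*\le\mathrm{OPT}\le56m\rho^*.\tag{3}$$

**Lemma 8.** In $O(n^4\log n)$ time one can compute at most three positive numbers, one of which is within a factor $2$ of $\rho^*$.

*Proof.* We can evaluate $\varphi(\rho)$ in $O(n^4)$ time from (1), with $S$ replaced by the corners above, $s$, and the vertices of $P$.

*A formula for $\varphi$.* Consider $s$, the vertices of $P$, the corners of the triangles and of $D_\rho$, and the crossings of the side lines of $D_\rho$ with the side lines of the triangles. These $O(n)$ points include all corners of the polygons $\Delta\cap D_\rho$. Each is an affine function of $\rho$. So the orientation of any three is the sign of a polynomial in $\rho$ of degree at most two.

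Sort the $O(n^3)$ positive roots of the nonzero polynomials, together with $0$, $R$ and the apex distances. Binary search finds consecutive values $\rho_1<\rho_2$ with $\varphi(\rho_1)<A\le\varphi(\rho_2)$.

On $I=(\rho_1,\rho_2)$ no orientation changes. So the same moving points lie in $Q_\rho$, the slivers they define deform continuously, and none of these points enters or leaves the pocket of a sliver. In each triangle, the part counted by $\varphi$ is therefore either constant, or cut off by the line through the apex and one particular moving point. Its area is a nondecreasing linear-fractional function of $\rho$. One evaluation inside $I$ identifies these points and yields a formula
$$\varphi(\rho)=\kappa+\mu\rho+\sum_i\frac{a_i}{b_i-\rho}\qquad(\rho\in I),$$
with $\mu\ge0$, all $a_i>0$, and at most $m$ summands.

*Solving $\varphi=A$ approximately.* By a second binary search, shrink $I$ until it contains none of the numbers $|b_i|/2$ and $2|b_i|$. Output its nonzero endpoints. This suffices if $\rho^*$ is an endpoint, or if $I\subseteq(|b_i|/2,\,2|b_i|)$ for some $i$.

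Otherwise each summand has one of the following two forms throughout $I$:
$$\frac{a}{b-\rho}=\frac ab+\frac a{b^2}\,\theta\rho,\qquad \theta=\frac b{b-\rho},\qquad\text{if }\rho<|b|/2;$$
$$\frac{a}{b-\rho}=-\frac a{\theta\rho},\qquad \theta=\frac{\rho-b}{\rho},\qquad\text{if }\rho>2|b|.$$
In both cases $\theta\in[\frac12,2]$, and the expression increases with $\theta\rho$. Replacing every $\theta$ by $1$ gives a function $\psi(\rho)=c_0+c_1\rho-c_2/\rho$ with $c_1,c_2\ge0$ and
$$\psi(\rho/2)\le\varphi(\rho)\le\psi(2\rho)\qquad(\rho\in I).$$

Since $\rho^*\in I$, we have $\varphi(\rho^*)=A$, and $\varphi$ is not constant on $I$. So $\psi$ is strictly increasing, and $\psi(\rho)=A$ has a unique positive solution, which lies in $[\rho^*/2,2\rho^*]$. The equation has degree at most two. Output its solution as the third number. ∎

**Proof of part 1 of the theorem.** For each number $\lambda$ from Lemma 8, and each $L=\lambda,2\lambda,4\lambda,\dots$ up to $224m\lambda$, apply Lemma 6 with accuracy $\varepsilon/2$. Among all the legal tours found with score at least $A$, return one that minimizes $\delta$ times its cost. There are $O(\log n)$ values of $L$, so the total time is $O(t\log n)$.

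By (3), one of these values satisfies $\mathrm{OPT}<L\le2\,\mathrm{OPT}$. For this $L$, apply Lemma 7 to tours that meet the quota and whose lengths tend to $\mathrm{OPT}$. It shows that a tour is returned, and that its length is at most
$$\mathrm{OPT}+\varepsilon L/2\le(1+\varepsilon)\,\mathrm{OPT}.$$
It sees area at least its score, which is at least $A$. ∎
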